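# Embedding arithmetic hyperbolic manifolds without passing to a cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolpakov, Reid and Slavich proved that an arithmetic hyperbolic manifold of simplest type embeds totally geodesically in a larger arithmetic manifold, after passing to a finite cover if its dimension is odd. We prove that every such manifold embeds with no cover, in an explicit codimension, and that our bound on the codimension is optimal. We determine exactly when codimension one is possible in an arithmetic manifold, and obtain further codimension-one embeddings in non-arithmetic manifolds. We also prove that every Hurwitz surface, including the Klein quartic, bounds geometrically.

## 1. Results

Hyperbolic manifolds are connected, complete and of finite volume. Embeddings and immersions are isometric, totally geodesic and of positive codimension.

Let $k\subset\mathbb R$ be a totally real number field. A quadratic form $f$ on $V=k^{n+1}$, $n\ge2$, is *admissible* if it has signature $(n,1)$ and is positive definite at the other real places. Then $\operatorname{Isom}\mathbb H^n=O^+(f,\mathbb R)$, where $+$ means that each sheet of the hyperboloid is preserved. A manifold $M=\mathbb H^n/\Gamma$ is *arithmetic of simplest type over $k$* if $\Gamma$ is commensurable with some $O^+(f,\mathcal O_k)$. It is closed if $k\neq\mathbb Q$. Put
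$$K=k(\operatorname{tr}\gamma:\gamma\in\Gamma),\qquad [K:k]=2^{r(M)}.$$
By Lemma 1, $r(M)$ is an integer between $0$ and $\dim H^1(M;\mathbb F_2)$, and it vanishes exactly when $\Gamma<O(f,k)$.

**Previous results.** Kolpakov, Reid and Slavich [KRS, Theorem 1.1] embed an orientable $M$ in an arithmetic $(n+1)$-manifold when $n$ is even. When $n$ is odd they embed its universal mod 2 abelian cover. Their argument applies whenever $r(M)=0$, as recorded in [KRiS, §2]. The extensions to gluings of arithmetic pieces by Kolpakov, Riolo and Slavich [KRiS], and to manifolds with involution by Chen [C], keep this hypothesis. Belolipetsky, Bogachev, Kolpakov and Slavich [BBKS] describe immersions between arithmetic orbifolds through commensurability invariants, which do not detect $r(M)$. To my knowledge, no general embedding theorem was known for $r(M)>0$.

**Theorem A.** *Every arithmetic hyperbolic $n$-manifold $M$ of simplest type over $k$ embeds in an arithmetic hyperbolic manifold $W$ of simplest type over $k$, with*
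$$\dim W=n+2^{r(M)}.$$
*If $M$ is orientable and $r(M)\ne1$, then $W$ can be taken orientable. If $M$ is orientable and $r(M)=1$, there is an orientable $W$ of dimension $n+4$.*

The case $r(M)=0$ is the theorem of [KRS]. The next result shows that the extra codimension is necessary. Here the ambient arithmetic manifold may be of any type and over any field.

**Theorem B.**

1. *If $r(M)>0$, then $M$ does not immerse in any arithmetic hyperbolic manifold of even dimension. Thus $M$ embeds in an arithmetic $(n+1)$-manifold if and only if $r(M)=0$.*
2. *Let $r\ge1$. Every odd-dimensional commensurability class of simplest type contains an orientable $M$ with $r(M)=r$ whose immersions in arithmetic manifolds all have codimension at least $2^{r/2}$.*
3. *For every $k$ and every $r\ge1$, there is an orientable $M$ of simplest type over $k$, with $r(M)=r$, whose immersions in arithmetic manifolds all have codimension at least $2^r$.*

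Non-arithmetic ambient manifolds allow more in codimension one.

**Theorem C.** *If $r(M)=1$, then $M$ embeds as a one-sided hypersurface in a non-arithmetic hyperbolic $(n+1)$-manifold, which is closed if $k\ne\mathbb Q$.*

An orientable manifold *bounds geometrically* if it is the entire totally geodesic boundary of an orientable hyperbolic manifold. This is stronger than embedding. All Hurwitz surfaces were known to embed, and infinitely many to bound [KRS, §9.2], [Z]. Whether the Klein quartic bounds is a question of Zimmermann, left undecided in [KRS] and stated as open in [Z].

**Theorem D.** *Let $S$ be a closed orientable hyperbolic surface tiled by regular $p$-gons, with $q$ at each vertex. If the numbers of vertices, edges and faces are all even, then $S$ bounds a compact 3-manifold geometrically. In particular, every Hurwitz surface does, including the Klein quartic.*

We do not decide whether manifolds with $r(M)\ge2$ can be hypersurfaces in non-arithmetic manifolds.

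## 2. Multipliers and separability

For a nondegenerate quadratic space $(U,g)$ over $k$, let
$$C(g)=\{\gamma\in O(g,\mathbb R):\sqrt a\,\gamma\in GL(U)\text{ for some }a\in k,\ a>0\}.$$
The *multiplier* $\mu(\gamma)=[a]\in k^\times/k^{\times2}$ is well defined. It is a homomorphism with kernel $O(g,k)$. For $\sigma\in\operatorname{Aut}(\mathbb C/k)$, acting on matrix entries in a $k$-basis,
$$\gamma^\sigma=\chi_\sigma(\gamma)\,\gamma,\qquad \chi_\sigma(\gamma)=\sigma(\sqrt a)/\sqrt a=\pm1.\tag{1}$$

**Lemma 1.** *Let $f$ be admissible. The commensurator of $O^+(f,\mathcal O_k)$ is $C^+(f)$. Its multipliers are totally positive, and are trivial if $n$ is even. For $M=\mathbb H^n/\Gamma$ as above,*
$$K=k\big(\sqrt a:[a]\in\mu(\Gamma)\big),\qquad \mu(\Gamma)\cong\mathbb F_2^{\,r(M)},$$
*and every $\gamma\in\Gamma$ with $\mu(\gamma)\neq1$ is loxodromic.*

*Proof.* The description of the commensurator is classical. An element of $C^+(f)$ induces a $k$-automorphism of $O(f)$, so it commensurates. Conversely, by Borel density and Burnside's theorem, every finite-index subgroup of $O^+(f,\mathcal O_k)$ spans $\operatorname{End}_kV$. A commensurating element $\gamma$ therefore normalizes this algebra. By Skolem–Noether, $A=t\gamma\in GL(V)$ for some $t>0$. Then $f\circ A=t^2f$, so $a=t^2\in k$.

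Definiteness at the other places makes $a$ totally positive. Since $(\det A)^2=a^{n+1}$, it is a square when $n$ is even.

We have $\operatorname{tr}\gamma\in\sqrt a\,k$. By the spanning property, each coset of $\ker\mu|_\Gamma$ contains an element of nonzero trace. This identifies $K$, and Kummer theory gives the order of $\mu(\Gamma)$.

If $\mu(\gamma)\ne1$, then $\gamma^\sigma=-\gamma$ for some $\sigma$. A parabolic has exactly one nontrivial Jordan block, with eigenvalue $1$. This property is preserved by $\sigma$ and destroyed by negation. As $\Gamma$ is torsion-free, $\gamma$ is loxodromic. ∎

We use two published facts about arithmetic lattices of simplest type.

* **(S)** Their geometrically finite subgroups are separable ([BHW]; see [KRS, Theorem 6.2]).
* **(T)** If such a lattice is torsion-free, so is its profinite completion [KRS, Theorem 6.5 and Corollary 6.9].

The next proposition adapts the argument of [KRS] to $C^+(g)$ and to arbitrary codimension.

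**Proposition 2.** *Let $g$ be admissible over $k$, of signature $(m,1)$. Let $H<C^+(g)$ be torsion-free, with $[H:H\cap O(g,\mathcal O_k)]<\infty$. Suppose that $H$ preserves a totally geodesic subspace $P\subset\mathbb H^m$ and acts faithfully on it, and that $P/H$ is arithmetic of simplest type over some field. Let $\phi$ be a homomorphism from $H$ to a finite group.*

*Then there is a torsion-free lattice $\Lambda>H$, commensurable with $O^+(g,\mathcal O_k)$, such that $P/H$ embeds in $\mathbb H^m/\Lambda$, the map $\phi$ extends to $\Lambda$, and $\mu(\Lambda)=\mu(H)$, $\det\Lambda=\det H$.*

*Proof.* The group $O^+(g,\mathcal O_k)$ has finitely many $H$-conjugates, all commensurable with it. Their intersection $A$ has finite index in $\Lambda_0=HA$, so $\Lambda_0$ is arithmetic of simplest type.

Every finite-index subgroup of $H$ is geometrically finite, hence separable in $\Lambda_0$ by (S). The closure $\overline H\subset\widehat{\Lambda_0}$ is therefore $\widehat H$, which is torsion-free by (T). We show that $\Lambda=HN$ works for every sufficiently small finite-index normal subgroup $N$ of $\Lambda_0$.

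First, we may require $N<SO^+(g,k)$ and $N\cap H<\ker\phi$. This gives the assertions about $\mu$, $\det$ and $\phi$.

Next, $\Lambda_0$ has finitely many conjugacy classes of torsion elements $t\neq1$. If $t$ were conjugate into $HN$ for every $N$, compactness would make it conjugate into $\overline H$ in $\widehat{\Lambda_0}$, which is impossible. Hence $HN$ is torsion-free for small $N$.

Finally, we claim that $\{\lambda\in\Lambda_0:\lambda P\cap P\ne\emptyset\}$ consists of finitely many double cosets $H\lambda H$. Choose an invariant family of disjoint open horoballs at the cusps of $\Lambda_0$, if there are any. Since $P/H$ has finite volume, we can make them so small that each one meeting $P$ is centred on $\partial P$. If $P\cap\lambda P$ meets a horoball, it contains a full geodesic ending at its centre. Thus a nonempty $P\cap\lambda P$ always contains a point outside the horoballs. The group $H$ acts cocompactly on the part of $P$ outside the horoballs, so the claim follows from proper discontinuity.

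By separability, for small $N$ the group $HN$ meets none of these double cosets except $H$. Then $P/H$ embeds. ∎

## 3. Proofs of Theorems A and C

**Proof of Theorem A.** Write $r=r(M)$. By Lemma 1, $K$ is totally real. Hence
$$h(x)=\operatorname{Tr}_{K/k}(x^2)$$
is a totally positive definite form on the $2^r$-dimensional $k$-space $K$, and $g=f\oplus h$ is admissible.

Identify $K\otimes_k\mathbb R$ with $\bigoplus_{\sigma\in\operatorname{Gal}(K/k)}\mathbb R$, so that $h$ becomes the sum of squares. Define an orthogonal representation of $\Gamma$ by
$$\rho(\gamma)=\operatorname{diag}\big(\chi_\sigma(\gamma)\big)_\sigma .$$
If $\mu(\gamma)=[a]$, then $\sqrt a\,\rho(\gamma)=\operatorname{diag}(\sigma(\sqrt a))_\sigma$. This is multiplication by $\sqrt a$ on $K$, which is $k$-rational. Thus $\sqrt a\,(\gamma\oplus\rho(\gamma))$ is $k$-rational, and
$$H=\{\gamma\oplus\rho(\gamma):\gamma\in\Gamma\}<C^+(g).$$
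The representation $\rho$ is trivial on $\Gamma\cap O(f,\mathcal O_k)$, so a finite-index subgroup of $H$ is integral. Proposition 2 embeds $M$ in $W=\mathbb H^{n+2^r}/\Lambda$.

The character $\det\rho$ is the product of all characters of $\mathbb F_2^r$, which is trivial unless $r=1$. So for $r\ne1$, $W$ is orientable whenever $M$ is. For $r=1$, use $h\oplus h$ and $\rho\oplus\rho$ to obtain an orientable $W$. ∎

**Proof of Theorem C.** Let $M_0\to M$ be the double cover defined by $\mu$, with deck involution $\tau$. Since $r(M_0)=0$, the construction above embeds $M_0$ with trivial normal bundle in an $(n+1)$-manifold $W_0$. Cut $W_0$ along $M_0$. On each of the two boundary copies of $M_0$, identify $x$ with $\tau x$. This reverses a cutting operation used by Long and Reid [LR].

Since $\tau$ is a free isometric involution, the result is a hyperbolic manifold, possibly disconnected. Each boundary copy becomes a one-sided embedded copy of $M$.

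The result is complete even when there are cusps. Indeed, the cusp sections of the cut manifold that meet its boundary are flat $I$-bundles. Choose them so that all their boundary components have the same small volume. They then match under the gluing.

Take a component. It is closed if $k\ne\mathbb Q$, and it is non-arithmetic by Theorem B(1), proved next. ∎

## 4. The obstruction

Suppose that $r(M)>0$, so $n\ge3$ is odd, and that $M$ immerses in an arithmetic manifold $\mathbb H^m/\Lambda$, with $m=n+c\ge4$. Then $\Lambda$ contains the elements $\gamma\oplus\rho(\gamma)$, $\gamma\in\Gamma$, where $\rho:\Gamma\to O(c)$ is the holonomy of the normal bundle $\nu$.

We use the standard description of arithmetic lattices (see [BBKS, §§2–3]). There are a totally real field $k_0\subset\mathbb R$ and a $k_0$-form $\mathfrak g$ of $\mathfrak{so}(m,1)$, compact at all other real places, such that $\operatorname{Ad}\Lambda$ preserves an $\mathcal O_{k_0}$-lattice in $\mathfrak g$.

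Write $\operatorname{Sp}$ for the multiset of eigenvalues.

**Lemma 3.** *Let $\gamma\in\Gamma$ be loxodromic, let $\lambda=\gamma\oplus\rho(\gamma)$, and let $\sigma\in\operatorname{Aut}\mathbb C$. The eigenvalues of $\lambda$ are algebraic integers, and:*

* *(i) If $\sigma|_{k_0}\ne\mathrm{id}$, then $\sigma(\operatorname{Sp}\lambda)$ lies on the unit circle.*
* *(ii) If $\sigma|_{k_0}=\mathrm{id}$, then $\sigma(\operatorname{Sp}\lambda)=\varepsilon\operatorname{Sp}\lambda$ for a sign $\varepsilon$. If $m$ is even, then $\varepsilon=1$.*
* *(iii) We have $k_0\subset k$. If $\sigma|_k=\mathrm{id}$, then $\varepsilon=\chi_\sigma(\gamma)$.*

*Proof.* If $\lambda$ has eigenvalues $x_i$, then $\operatorname{Ad}\lambda$ has eigenvalues $x_ix_j$, $i<j$. These products are algebraic units, and in case (i) their images under $\sigma$ have modulus one. The identity $x_1^2=(x_1x_2)(x_1x_3)/(x_2x_3)$ gives integrality and (i).

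For (ii), use coordinates in which the ambient form is the standard one. The complex Lie algebra has two $\sigma$-semilinear automorphisms. One applies $\sigma$ to matrix entries. The other fixes $\mathfrak g$ and commutes with $\operatorname{Ad}\Lambda$. Their ratio is a complex automorphism $\alpha$ satisfying
$$\operatorname{Ad}(\lambda^\sigma)=\alpha\operatorname{Ad}(\lambda)\alpha^{-1}.$$
If $\alpha$ is induced by $O(m+1,\mathbb C)$, then $\lambda^\sigma$ is conjugate to $\pm\lambda$. When $m$ is even, determinants force the plus sign.

The only other possibility is that $m=7$ and $\alpha$ carries the vector representation to a half-spin representation. Let $\ell>0$ be the translation length of $\gamma$. All eigenvalues of $(\lambda^2)^\sigma$ would then have modulus $e^{\pm\ell}$. But in a $k$-basis of $V$ we have $\gamma^\sigma\in O(f^\sigma,\mathbb R)$, because $K$ is totally real. So $\gamma^\sigma$ has at least $n-1$ eigenvalues of modulus one. This contradiction proves (ii).

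If $\sigma$ fixes $k$, then by (1), $\sigma(\operatorname{Sp}\lambda)$ contains $\chi_\sigma(\gamma)e^\ell$. By (i), $\sigma$ fixes $k_0$, whence $k_0\subset k$. Since $e^\ell$ is the only eigenvalue of $\lambda$ of modulus greater than one, $\varepsilon=\chi_\sigma(\gamma)$. ∎

**Proof of Theorem B(1).** Choose $\gamma$ and $\sigma$ with $\chi_\sigma(\gamma)=-1$. By Lemma 1, $\gamma$ is loxodromic. Parts (ii) and (iii) of Lemma 3 show that $m$ is odd. The second assertion follows from this and Theorem A. ∎

Call a subgroup $E<k^\times/k^{\times2}$ of order $2^r$ *generic* if the following holds. For each nontrivial class in $E$, there is a rational prime $p>4^{r[k:\mathbb Q]}$, totally split in $k$, such that the class has odd valuation at exactly one prime above $p$.

Also define
$$\delta_E=\prod_{\{x,y\}}(x+y)\in H^*(E;\mathbb F_2),$$
where the product runs over the two-element subsets of $H^1(E;\mathbb F_2)=\operatorname{Hom}(E,\mathbb F_2)$.

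**Proposition 4.** *Suppose that $E=\mu(\Gamma)$ is generic of order $2^r>1$, and that $M$ immerses in an arithmetic manifold with codimension $c<2^r$. Then $c^2\ge2^r$, and $\mu^*\delta_E=0$ in $H^*(M;\mathbb F_2)$.*

*Proof.* Let $\mu(\gamma)=[a]\ne1$, let $p$ be the prime provided by genericity, and put $\lambda=\gamma\oplus\rho(\gamma)$. We show that $\operatorname{tr}\rho(\gamma)=0$.

For large odd $j$, the number $(\operatorname{tr}\lambda^j)^2$ is nonzero. By Lemma 3 it lies in $k_0$ and represents $[a]$. Above each prime of $k_0$ dividing $p$ there are $[k:k_0]$ primes of $k$, and an element of $k_0$ has the same valuation at all of them. Genericity therefore forces $k_0=k$.

Lemma 3 and (1) now show that $\sigma(\operatorname{Sp}\rho(\gamma))$ lies on the unit circle for every $\sigma\in\operatorname{Aut}\mathbb C$, and equals $\chi_\sigma(\gamma)\operatorname{Sp}\rho(\gamma)$ when $\sigma$ fixes $k$. Hence $\operatorname{tr}\rho(\gamma)\in\sqrt a\,k$, and $u=(\operatorname{tr}\rho(\gamma))^2$ is an integer of $k$ with
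$$|N_{k/\mathbb Q}(u)|\le c^{2[k:\mathbb Q]}<p.$$
If $u\ne0$, it represents $[a]$ and is prime to $p$, a contradiction.

Thus the character of $\rho$ vanishes outside $\ker\mu$. Consequently $\rho\otimes\chi\cong\rho$ for each of the $2^r$ characters $\chi$ that factor through $\mu$. Each such $\chi$ occurs in $\rho\otimes\rho^*$, so $c^2\ge2^r$.

For $x\in\mu^*H^1(E;\mathbb F_2)$, let $L_x$ be the real line bundle with $w_1(L_x)=x$. We have shown that $\nu\otimes L_x\cong\nu$. Comparing top Stiefel–Whitney classes gives
$$x^c+w_1(\nu)x^{c-1}+\dots+w_{c-1}(\nu)x=0.$$
Since $c<2^r$, we can choose distinct such classes $x_0,\dots,x_c$. Over the commutative ring $H^*(M;\mathbb F_2)$, the Vandermonde matrix $(x_i^{\,j})_{0\le i,j\le c}$ annihilates the vector $(0,w_{c-1},\dots,w_1,1)$. Multiplying by the adjugate matrix shows that its determinant $\prod_{i<j}(x_i+x_j)$ is zero. This determinant divides $\mu^*\delta_E$. ∎

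## 5. The examples

### Proof of Theorem B(2)

By Proposition 4, it suffices to find an orientable manifold in the class of $f$ with a generic multiplier group of order $2^r$.

Let $G$ be the adjoint group of $SO(f)$. Its points over a field are the proper similitudes of $f$ modulo scalars. We identify $G(\mathbb R)^\circ$ with $SO^+(f,\mathbb R)$, so that the similitude multiplier extends $\mu$. Let $\pi:\operatorname{Spin}(f)\to G$ be the covering map. The adjoint group $G$ has weak approximation, and $\operatorname{Spin}(f)(k)$ is dense in its group of finite adelic points [PR, Theorems 7.8 and 7.12].

Choose distinct primes $p_1,\dots,p_r>4^{r[k:\mathbb Q]}$ that split completely in a finite extension of $k$ over which $f$ is a sum of hyperbolic planes. For $v\mid p_i$, the multiplier $G(k_v)\to k_v^\times/k_v^{\times2}$ is locally constant. It is surjective, as the similitudes $\operatorname{diag}(aI,I)$ show. Fix primes $\mathfrak p_i\mid p_i$, a finite place $v_0\nmid p_1\cdots p_r$, and a torsion-free compact open subgroup $U_{v_0}<G(k_{v_0})$.

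By weak approximation, there are $g_i\in G(k)\cap G(\mathbb R)^\circ\cap U_{v_0}$ such that $\mu(g_i)$ has odd valuation at $\mathfrak p_i$ and even valuation at every other prime above $p_1\cdots p_r$. These multipliers generate a generic group $E$ of order $2^r$.

Fix a matrix realization of $G$. For finite $v\ne v_0$, put $U_v=G(\mathcal O_v)$ if this group contains all the $g_i$. At the finitely many remaining places, let $U_v$ be the setwise stabilizer of a chamber of the Bruhat–Tits building. This stabilizer is compact and open. Since $\operatorname{Spin}(f)(k_v)$ is transitive on chambers,
$$G(k_v)=\pi(\operatorname{Spin}(f)(k_v))\,U_v$$
at these places.

Put $U=\prod_vU_v$. The set of finite adelic spin elements $s$ with $\pi(s)g_i\in U$ is then nonempty and open, so it contains a $k$-point $s_i$. The element $\pi(s_i)$ has trivial multiplier. It lies in $G(\mathbb R)^\circ$, because $\operatorname{Spin}(f)(\mathbb R)$ is connected.

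Hence $\Gamma_1=G(k)\cap G(\mathbb R)^\circ\cap U$ is a torsion-free, orientation-preserving lattice in the given class, with $\mu(\Gamma_1)\supset E$. Take $\Gamma=\Gamma_1\cap\mu^{-1}(E)$. ∎

### Proof of Theorem B(3)

We first produce a nonzero cup product. The idea of tracking mod 2 classes through iterated embeddings is taken from work of Chen (see [C]).

**Lemma 5.** *Let $K\ne\mathbb Q$ be totally real. Let $\ell_1,\dots,\ell_D$ be nonzero linear forms, not necessarily distinct, on a finite $\mathbb F_2$-vector space $E$. There are an admissible form $f_0$ over $K$, a closed arithmetic manifold $Z=\mathbb H^{D+2}/H_0$ in its class with $H_0<O^+(f_0,K)$, and a homomorphism $\phi:H_0\to E$ such that $\phi^*(\ell_1\cdots\ell_D)\ne0$ in $H^D(Z;\mathbb F_2)$.*

*Proof.* By induction on $D$, we also construct $\alpha,\beta\in H^1(Z;\mathbb F_2)$ with
$$\langle\alpha\beta\,\phi^*(\ell_1\cdots\ell_D),[Z]\rangle=1.$$
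For $D=0$, take any arithmetic surface over $K$ and use Poincaré duality.

For the inductive step, put $\ell=\ell_{D+1}$ and embed $H_0$ in $O^+(f_0\oplus\langle1\rangle,K)$ by
$$\eta\mapsto\eta\oplus(-1)^{\ell\phi(\eta)}.$$
Proposition 2 embeds $Z$ as a hypersurface in a closed arithmetic manifold $Z'$ whose group consists of $K$-points, and extends $\phi,\alpha,\beta$ over $Z'$.

The class $z\in H^1(Z';\mathbb F_2)$ dual to $Z$ restricts on $Z$ to the first Stiefel–Whitney class of the normal bundle, which is $\ell\phi$. Choose $e\in E$ with $\ell(e)=1$ and set
$$\phi'=\phi+(z+\ell\phi)e.$$
Then $\phi'=\phi$ on $H_0$, and $\ell\phi'=z$. Therefore
$$\langle\alpha\beta\,\phi'^*(\ell_1\cdots\ell_{D+1}),[Z']\rangle=\langle\alpha\beta\,\phi^*(\ell_1\cdots\ell_D),[Z]\rangle=1.\qquad∎$$

Now fix $k$ and $r$. Choose distinct primes $p_1,\dots,p_r>4^{r[k:\mathbb Q]}$, totally split in $k$, and primes $\mathfrak p_i\mid p_i$. Choose totally positive $a_i\in k$ with valuation $1$ at $\mathfrak p_i$ and $0$ at the other primes above $p_1\cdots p_r$. They generate a generic group $E$ of order $2^r$. Put $K=k(\sqrt{a_1},\dots,\sqrt{a_r})$.

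Apply Lemma 5 to the $D=\binom{2^r}{2}$ linear factors of $\delta_E$, so that $\phi^*\delta_E\neq0$. Every nonzero linear form occurs among these factors, so $\phi$ is surjective.

We use restriction of scalars, as in [BBKS, §4.2]. Regard the space $V_0$ of $f_0$ as a $k$-space $V$, with the form $f=\operatorname{Tr}_{K/k}\circ f_0$. This form is admissible over $k$, of rank $n+1=2^r(D+3)$, and there is an orthogonal decomposition
$$V\otimes_k\mathbb R=\bigoplus_{\sigma\in\operatorname{Gal}(K/k)}V_0\otimes_{K,\sigma}\mathbb R.$$
The summand $\sigma=1$ defines a subspace $P=\mathbb H^{D+2}\subset\mathbb H^n$.

For $[a]\in E$, let $\theta([a])$ act on the $\sigma$-summand by $\sigma(\sqrt a)/\sqrt a$. As in Section 3, $\theta:E\to C^+(f)$ is a homomorphism with $\mu\theta=\mathrm{id}$. Its image commutes with $H_0<O^+(f,k)$ and fixes $P$ pointwise. Thus
$$H=\{\eta\,\theta(\phi(\eta)):\eta\in H_0\}$$
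satisfies the hypotheses of Proposition 2, with $P/H=Z$ and $\mu|_H=\phi$.

We obtain $M=\mathbb H^n/\Gamma\supset Z$ with $\mu(\Gamma)=E$. The class $\mu^*\delta_E$ is nonzero, since its restriction to $Z$ is nonzero. By Proposition 4, every immersion of $M$ in an arithmetic manifold has codimension at least $2^r$.

It remains to check orientability. For $\eta\in H_0$ we have $\det_k\eta=N_{K/k}(\pm1)=1$. For $[a]\ne1$, the $(-1)$-eigenspace of $\theta([a])$ has dimension $2^{r-1}(D+3)$. This is even, since $D=1$ when $r=1$. So $\det\Gamma=\det H=\{1\}$. ∎

## 6. Proof of Theorem D

The isometry group of the Klein quartic does not extend over any 3-manifold that it bounds [Z], so we work with irregular covers. We use three published results.

* **(E)** Edmonds–Ewing–Kulkarni [EEK]. Let $N$ be a closed surface with $\chi(N)<0$, orientable or not. Suppose positive integers satisfy $n_0-n_1+n_2=\chi(N)$ and $qn_0=2n_1=pn_2$. Then $N$ has a cell decomposition into $n_2$ $p$-gons with all vertices of valence $q$.
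* **(K)** Kawauchi [K] (a special case of the existence of imitations with the hyperbolic covering property). Let $L$ be a nonempty compact proper 1-submanifold of a compact connected oriented 3-manifold $Y$, meeting each boundary sphere in at least three points. Then there are another such submanifold $L^*$ and a map $\psi:(Y,L^*)\to(Y,L)$ with two properties. First, $\psi$ restricts to diffeomorphisms of the boundaries and of tubular neighbourhoods of $L^*$ and $L$, and it maps exterior to exterior. Second, every connected finite regular cover of $Y$ branched along all of $L^*$, whose boundary is nonempty and has only components of genus at least two, has hyperbolic double.
* **(G)** Dinkelbach–Leeb [DL]. A smooth finite group action on a closed hyperbolic 3-manifold preserves a hyperbolic metric.

Let $S$ have $n_0$ vertices, $n_1$ edges and $n_2$ faces, all even. The tiling makes $S$ an orbifold cover, of degree $d=2n_1$, of the hyperbolic sphere $T$ with cone points of orders $2,p,q$.

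**Step 1: a second cover of $T$.** Apply (E) with the numbers $n_i/2$ to the non-orientable surface of Euler characteristic $\chi(S)/2$. Make its faces regular hyperbolic $p$-gons with angles $2\pi/q$. Its orientation cover $S'$ covers $T$ with degree $d$, and has a free, orientation-reversing isometric involution $\tau$.

**Step 2: a cobordism between the covers.** Removing discs around the cone points of $T$ leaves a pair of pants. Its double $\Sigma$ contains three gluing curves. Over the curve belonging to a cone point of order $j$, the monodromies of both $S$ and $S'$ are products of $d/j$ disjoint $j$-cycles. We can therefore place the two covers over the two halves of $\Sigma$ and glue them to a $d$-sheeted cover of $\Sigma$.

This cover has a class in the oriented bordism group
$$\Omega_2(B\mathfrak S_d)=H_2(\mathfrak S_d;\mathbb Z)=\mathbb Z/2,$$
where the last equality is Schur's theorem, as $d\ge4$. We arrange for this class to vanish.

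The monodromy $a$ around the curve with $j=2$ is a product of $n_1$ disjoint transpositions. Let $b$ be one of them. Changing the gluing over this curve by $b$ adds the class of the torus with commuting monodromies $a,b$. In Schur's double cover of $\mathfrak S_d$, lifts of disjoint transpositions anticommute. Since $n_1-1$ is odd, lifts of $a$ and $b$ anticommute, so the torus class is nonzero.

One of the two gluings therefore has class zero. The corresponding cover extends over a compact connected oriented 3-manifold with boundary $\Sigma$. Attach 2-handles along the three gluing curves to obtain $Y$, and let $L$ be the union of their cocores. Then $\partial Y$ consists of two spheres, each meeting $L$ in three points. The monodromy
$$\pi_1(Y\setminus L)\to\mathfrak S_d$$
restricts on these spheres to the monodromies of $S$ and $S'$.

**Step 3: hyperbolization.** Apply (K) and pull the monodromy back by $\psi$. The boundary monodromies and the cycle types of the meridians are unchanged. Let $F<\mathfrak S_d$ be the image, which is transitive because $S$ is connected. Let $\widehat X\to Y$ be the regular $F$-cover branched along $L^*$.

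The components of $\partial\widehat X$ are surfaces covering the orbifold $T$, so they have genus at least two. Hence the double of $\widehat X$ is hyperbolic. Applying (G) to the action of $F\times\mathbb Z/2$ on the double gives an $F$-invariant hyperbolic metric on $\widehat X$ with totally geodesic boundary.

Let $F_1<F$ be the stabilizer of a letter. The point stabilizers of $F$ on $\widehat X$ are generated by images of meridians, and their non-identity elements fix no letter. So $F_1$ acts freely, and $X=\widehat X/F_1$ is a compact orientable hyperbolic manifold with totally geodesic boundary.

Both boundary components of $\widehat X/F$ are hyperbolic orbifolds of signature $(2,p,q)$. The Teichmüller space of such an orbifold is a point. Hence $\partial X$ is isometric to $S\sqcup S'$.

**Step 4: closing one boundary component.** Identify $x$ with $\tau x$ on $S'$. Since $\tau$ is free and reverses orientation, the result is a compact orientable hyperbolic 3-manifold whose entire boundary is $S$.

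Finally, a Hurwitz surface of genus $g$ covers the $(2,3,7)$ orbifold with degree $84(g-1)$. It is therefore tiled by equilateral triangles, seven at each vertex, with $12(g-1)$ vertices, $42(g-1)$ edges and $28(g-1)$ faces. These numbers are all even. ∎
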